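\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mr}{M_{m,n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vre}{\varepsilon}
\newcommand{\nz}{\smallsetminus\{0\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
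\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\title[A short proof of Kleinbock's dichotomy]{A short proof of Kleinbock's
`almost all versus no' dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11J13; 37A17}

\begin{document}

\begin{abstract}
Kleinbock proved that certain Diophantine and dynamical properties pass from a
single point of a connected analytic manifold of matrices to almost all of its
points. We give a self-contained proof of this theorem. The nondivergence
estimate behind it is obtained from one selection of maximal dyadic cubes,
without flags of subspaces or induction on dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this note is a theorem of D.\ Kleinbock \cite{K2}, which says
that one point of a connected analytic manifold of matrices limits how well
almost all the other points can be approximated. We state it first in
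arithmetic terms. Let $\mr$ be the space of real $m\times n$ matrices, and let
$\R_+=(0,\infty)$.

\begin{dfn}\label{dfn dioph}
For $Y\in\mr$, let $\omega(Y)$ be the supremum of those $w>0$ for which
\begin{equation}\label{eq:de}
\dist(Y\vq,\Z^m)<\|\vq\|^{-w}\quad\text{has infinitely many solutions }\vq\in\Z^n.
\end{equation}
Given a continuous non-increasing $\varphi:\R_+\to\R_+$, call $Y$
{\sl $\varphi$-singular\/} if, whatever $c>0$ is, the
system\footnote{In \cite{K2} the power of $N$ is printed as $m/n$. The proof in
\S\ref{pf vwa} works for either power, and for $N$ either real or integer.}
\begin{equation}\label{eq:singular}
\dist(Y\vq,\Z^m)<c\,\varphi(N)/N^{n/m},\qquad \|\vq\|<cN
\end{equation}
is solvable in $\vq\in\Z^n\nz$ for all large $N$.
\end{dfn}

Throughout, `almost every' refers to the smooth measure class of the manifold.

\begin{thm}[{\cite[Theorem 1.4]{K2}}]\label{thm: vwa}
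Let $Y_0$ be a point of a connected analytic submanifold $\cM\subset\mr$.
\begin{itemize}
\item[(a)] If $v\ge n/m$ and $\omega(Y_0)\le v$, then $\omega(Y)\le v$ for
almost every $Y\in\cM$.
\item[(b)] If $Y_0$ is not $\varphi$-singular, then almost no $Y\in\cM$ is
$\varphi$-singular.
\end{itemize}
\end{thm}

This is a consequence of the main theorem of \cite{K2}, which concerns
trajectories of lattices. Put $k=m+n$, and write $\delta(\Lambda)$ for the
length of a shortest nonzero vector of a lattice $\Lambda\subset\R^k$. For
$Y\in\mr$ and $\vt\in\R^k$ let
$$
u_Y=\begin{pmatrix}I_m&Y\\0&I_n\end{pmatrix},\qquad
g_\vt=\diag(e^{t_1},\dots,e^{t_m},e^{-t_{m+1}},\dots,e^{-t_k}),
$$
and let $\cA=\{\vt\in\R_+^k:\det g_\vt=1\}$.

\begin{dfn}\label{dfn dyn}
Let $\cT\subset\cA$ be unbounded. The {\sl growth exponent\/} of $\Lambda$
along $\cT$ is
$$
\gamma_\cT(\Lambda)=\limsup_{\vt\to\infty,\ \vt\in\cT}
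\frac{-\log\delta(g_\vt\Lambda)}{\|\vt\|},
$$
where $\|\cdot\|$ is any fixed norm. For a bounded $\psi:\cT\to\R_+$, the
trajectory $g_\cT\Lambda$ {\sl diverges faster than $\psi$\/} if
$\delta(g_\vt\Lambda)/\psi(\vt)\to0$ as $\vt\to\infty$ in $\cT$.
\end{dfn}

\begin{thm}[{\cite[Theorem 1.7]{K2}}]\label{thm: ge}
Let $Y_0$ be a point of a connected analytic submanifold $\cM\subset\mr$, let
$\Lambda\subset\R^k$ be a lattice, and let $\cT$ and $\psi$ be as above.
\begin{itemize}
\item[(a)] If $\beta\ge0$ and $\gamma_\cT(u_{Y_0}\Lambda)\le\beta$, then
$\gamma_\cT(u_Y\Lambda)\le\beta$ for almost every $Y\in\cM$.
\item[(b)] If $g_\cT u_{Y_0}\Lambda$ does not diverge faster than $\psi$, then
the same is true of $g_\cT u_Y\Lambda$ for almost every $Y\in\cM$.
\end{itemize}
\end{thm}

Our purpose is to prove these two theorems from first principles. Both follow
quickly from the next estimate.

\begin{thm}\label{thm: compare}
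Let $Y_0$ and $\cM$ be as above, and let $F:U\to\cM$ be an analytic local
parametrization, where $U\subset\R^d$ is open and $d=\dim\cM\ge1$. Each point
of $U$ is the center of a cube $B\subset U$ for which there are $C,\alpha>0$
such that
\begin{equation}\label{eq:compare}
\lambda\big(\{\x\in B:\delta(gu_{F(\x)}\Lambda)<\vre\,\delta(gu_{Y_0}\Lambda)\}\big)
\le C\vre^\alpha\lambda(B)
\end{equation}
for all $g\in\GL_k(\R)$, all lattices $\Lambda\subset\R^k$ and all $\vre>0$.
Here $\lambda$ is Lebesgue measure.
\end{thm}

In \cite{K2} bounds of this kind are taken from the quantitative nondivergence
theorem of Kleinbock and Margulis \cite{KM1}, in the sharpened form of
\cite[Theorem 2.2]{K1}, and most of the work lies there. The method goes back
to Margulis \cite{M}. One attaches a flag of rational subspaces to most points
by an induction which applies the Besicovitch covering theorem at every step,
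and then shows that such a flag excludes short vectors. To apply the result one
also needs a power-law bound for sublevel sets of analytic functions, the
$(C,\alpha)$-good property \cite[Proposition 3.4]{KM1}. The extensions of the
dichotomy in \cite{ABRS,BS} rely on the same nondivergence theorem. Other
proofs of nondivergence estimates were given by Das, Fishman, Simmons and
Urba\'nski \cite{DFSU}, using flags together with concave weights, and by de
Saxc\'e \cite{S}, using Harder--Narasimhan filtrations and Grayson polygons.

The proof below builds no flag or filtration. Each bad point receives one
subspace and one dyadic cube, the cube being as large as possible. Maximality
forces subspaces of equal dimension to coincide when their cubes meet, and the
estimate follows by adding up volumes of disjoint cubes. No covering theorem is
needed. The argument also produces the power of $\vre$ by itself, so the
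$(C,\alpha)$-good property can be replaced by a qualitative statement with a
short compactness proof.

Several ingredients are borrowed. The covolume inequality of
Lemma~\ref{lem: covol}(b), and the device of combining it with weights whose
logarithm is quadratic in the dimension, are taken from the height function of
Eskin, Margulis and Mozes \cite[\S5]{EMM}. That inequality also underlies
\cite{DFSU} and \cite{S}, the closest predecessors of our argument. Halving a
level set by means of maximal dyadic cubes is the scheme of John and Nirenberg
\cite{JN}. We pass from $Y_0$ to a distant cube by an equivalence of norms, as
in \cite{BS}, and the deduction of Theorem~\ref{thm: ge} from a measure estimate
is essentially that of \cite{K2}. What we believe to be new is the selection
argument which proves Theorem~\ref{thm: nondiv}.

\smallskip

Theorems~\ref{thm: compare} and~\ref{thm: ge} are proved in \S\ref{qn}, and
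Theorem~\ref{thm: vwa} in \S\ref{appl}. In \S\ref{general} we comment on the
scope of the method.

\section{Maximal cubes and Theorem \ref{thm: ge}}\label{qn}

Notation: a {\sl cube\/} is a set $\va+r[0,1)^d$ with $\va\in\R^d$ and $r>0$.
The {\sl dyadic subcubes\/} of a cube $B$ are $B$ and the cubes obtained from it
by repeatedly bisecting all sides. Any two of them are nested or disjoint. The
parent of a dyadic subcube $Q\ne B$ is denoted by $\widehat Q$.

For $0<c<1$, call a continuous function $f:B\to[0,\infty)$ {\sl $c$-tame on
$B$\/} if, for every dyadic subcube $Q\ne B$ and every $s>0$,
\begin{equation}\label{eq:tame}
\lambda\big(\{\x\in Q:f(\x)<cs\}\big)\ge\frac{\lambda(Q)}{2k}
\quad\Longrightarrow\quad f<s\ \text{ on all of }\widehat Q .
\end{equation}
Positive multiples of a $c$-tame function are $c$-tame. Analytic functions
supply the examples we need.

\begin{prop}\label{prop: tame}
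Let $\cF$ be a finite-dimensional space of real analytic functions on a
connected open set $U\subset\R^d$, and let $\x_0\in U$. There are $0<c<1$ and a
cube $B$ centered at $\x_0$, with $\overline B\subset U$, such that $|f|^{1/2}$
is $c$-tame on $B$ for all $f\in\cF$.
\end{prop}

\begin{proof}
Suppose not. Then for every large $i$ some $f_i\in\cF$ is such that
$|f_i|^{1/2}$ violates \eqref{eq:tame}, with $c=1/i$ and with $B$ the cube of
side $1/i$ centered at $\x_0$. Write the parent cube occurring in this violation
as $R_i=\va_i+r_iI$, where $I=[0,1)^d$. Then $\va_i\to\x_0$ and $r_i\to0$, and
since $s^2\le\sup_{R_i}|f_i|$ we have
\begin{equation}\label{eq:violate}
\lambda\big(\{\x\in R_i:|f_i(\x)|<i^{-2}\sup\nolimits_{R_i}|f_i|\}\big)
\ge\kappa\lambda(R_i),\qquad \kappa=\frac{2^{-d}}{2k}.
\end{equation}
In particular $f_i\ne0$. After normalizing and passing to a subsequence,
$f_i\to f\ne0$ in $\cF$, and so all derivatives converge locally uniformly. By
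analyticity some partial derivative of $f$, of order $N\ge0$ say, does not
vanish at $\x_0$.

Let $P_i$ be the Taylor polynomial of order $N$ at $0$ of
$\y\mapsto f_i(\va_i+r_i\y)$, and let $M_i$ be the largest absolute value of its
coefficients. The nonvanishing derivative gives $\liminf M_i/r_i^N>0$, whereas
the Taylor remainder is $O(r_i^{N+1})$ on $I$. Hence, along a subsequence,
$f_i(\va_i+r_i\y)/M_i$ converges uniformly on $I$ to a nonzero polynomial
$P=\lim P_i/M_i$. By \eqref{eq:violate}, the set $\{\y\in I:|P(\y)|<\sigma\}$
has measure at least $\kappa$ for every $\sigma>0$. Thus $P$ vanishes on a set
of positive measure, which is impossible.
\end{proof}

In the rest of this section $\R^k$ and its exterior powers carry Euclidean
norms. Another norm would change $\delta$ by a bounded factor, which affects
none of the theorems of \S\ref{intro}. Let $\cW$ be the set of all rational
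subspaces of $\R^k$, including $\{0\}$ and $\R^k$. For $V\in\cW$ and
$g\in\GL_k(\R)$, the covolume of $g(V\cap\Z^k)$ in $gV$ is
$$
\ell_V(g)=\|g\vv_1\wedge\dots\wedge g\vv_j\|,
$$
where $\vv_1,\dots,\vv_j$ is a basis of $V\cap\Z^k$. We put $\ell_{\{0\}}=1$.
The following two facts are standard; for the second see
\cite[Lemma 5.6]{EMM}.

\begin{lem}\label{lem: covol}
For all $V,V'\in\cW$ and $g\in\GL_k(\R)$,
\begin{itemize}
\item[(a)] $\ell_V(g)\ge\big(\delta(g\Z^k)/\sqrt k\,\big)^{\dim V}$;
\item[(b)] $\ell_{V\cap V'}(g)\,\ell_{V+V'}(g)\le\ell_V(g)\,\ell_{V'}(g)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) An open cube in $gV$ of side $\delta(g\Z^k)/\sqrt k$ injects into the torus
$gV/g(V\cap\Z^k)$.

(b) Extend a basis of $g(V\cap V'\cap\Z^k)$ to bases of $g(V\cap\Z^k)$ and of
$g(V'\cap\Z^k)$. Write the wedge products of the three bases as $\vu$,
$\vu\wedge\vv$ and $\vu\wedge\vv'$. Together the bases generate a subgroup of
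finite index in $g((V+V')\cap\Z^k)$, so
$\ell_{V+V'}(g)\le\|\vu\wedge\vv\wedge\vv'\|$. Project the factors of $\vv$ and
$\vv'$ to the orthogonal complement of $g(V\cap V')$. This changes no product
containing $\vu$, and afterwards
$$
\|\vu\|\,\|\vu\wedge\vv\wedge\vv'\|\le\|\vu\|^2\|\vv\|\,\|\vv'\|
=\|\vu\wedge\vv\|\,\|\vu\wedge\vv'\|. \qedhere
$$
\end{proof}

We come to the central step, a version of \cite[Theorem 2.2]{K1} for tame
functions.

\begin{thm}\label{thm: nondiv}
Let $B\subset\R^d$ be a cube, $0<c<1$ and $\rho>0$. Let $h:B\to\GL_k(\R)$ be
continuous, and assume that for every $V\in\cW$
\begin{itemize}
\item[(i)] $\ell_V\circ h$ is $c$-tame on $B$;
\item[(ii)] $\sup_B\ell_V\circ h\ge\rho^{\dim V}$.
\end{itemize}
Then for every integer $N\ge0$,
$$
\lambda\big(\{\x\in B:\delta(h(\x)\Z^k)<c^{N+2k}\rho\}\big)\le2^{-N}\lambda(B).
$$
\end{thm}

\begin{proof}
For $V\in\cW$ of dimension $j$ put
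$$
f_V=\frac{\ell_V\circ h}{\rho^{\,j}\,c^{\,2j(k+1-j)}}\,.
$$
These functions are $c$-tame. We have $f_{\{0\}}\equiv1$, and $\sup_Bf_V>1$ for
$V\ne\{0\}$ by (ii). If $V\ne V'$ both have dimension $j$, then $V\cap V'$ and
$V+V'$ have dimensions $j-i$ and $j+i$ for some $i\ge1$, and
Lemma~\ref{lem: covol}(b) gives
\begin{equation}\label{eq:gain}
f_{V\cap V'}\,f_{V+V'}\le c^{4i^2}f_Vf_{V'}\le c^4f_Vf_{V'}.
\end{equation}

Let $E(s)=\{\x\in B:f_V(\x)<s\text{ for some }V\in\cW\}$. Taking $V$ to be a
line, we see that the set in the theorem is contained in $E(c^N)$. So it is
enough to prove that
\begin{equation}\label{eq:halve}
\lambda\big(E(cs)\big)\le\tfrac12\lambda\big(E(s)\big)\qquad\text{for }0<s\le1.
\end{equation}

Fix $s$, and let $\x\in E(cs)$. Call a pair $(Q,V)$, with $Q$ a dyadic subcube
of $B$ and $V\in\cW$, {\sl admissible for $\x$\/} if
$$
\x\in Q,\qquad f_V(\x)<cs,\qquad f_V<s\ \text{ on }Q .
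$$
Such pairs exist by continuity. Among all of them choose one, $(Q_\x,V_\x)$,
whose cube is largest. Clearly $Q_\x\subset E(s)$, and since $s\le1$ we have
$V_\x\ne\{0\}$ and $Q_\x\ne B$. The choice has two consequences. First,
\begin{equation}\label{eq:small}
\lambda\big(\{\z\in Q_\x:f_{V_\x}(\z)<cs\}\big)<\frac{\lambda(Q_\x)}{2k},
\end{equation}
for otherwise \eqref{eq:tame} would make $(\widehat Q_\x,V_\x)$ admissible for
$\x$. Second,
\begin{equation}\label{eq:unique}
Q_\x\subset Q_\y\ \text{ and }\ \dim V_\x=\dim V_\y
\quad\Longrightarrow\quad V_\x=V_\y .
\end{equation}
Indeed, if $V_\x\ne V_\y$, then \eqref{eq:gain} shows that
$f_{V_\x\cap V_\y}\,f_{V_\x+V_\y}<(c^2s)^2$ on $Q_\x$. So for $V$ equal to one
of $V_\x\cap V_\y$ and $V_\x+V_\y$, we have $f_V<c^2s$ on at least half of
$Q_\x$. By \eqref{eq:tame} with $cs$ in place of $s$, we get $f_V<cs$ on
$\widehat Q_\x$. Then $(\widehat Q_\x,V)$ is admissible for $\x$, contrary to
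the choice of $Q_\x$.

Now fix $j\in\{1,\dots,k\}$, and let $E_j=\{\x\in E(cs):\dim V_\x=j\}$. List the
distinct maximal members of the family $\{Q_\x:\x\in E_j\}$ as
$Q_{\y_1},Q_{\y_2},\dots$, with $\y_i\in E_j$. They are disjoint subsets of
$E(s)$. Every $\x\in E_j$ has $Q_\x\subset Q_{\y_i}$ for some $i$, and then
$V_\x=V_{\y_i}$ by \eqref{eq:unique}. Therefore
$$
E_j\subset\bigcup_i\,\{\z\in Q_{\y_i}:f_{V_{\y_i}}(\z)<cs\}.
$$
By \eqref{eq:small} this union has measure at most $\lambda(E(s))/(2k)$. Summing
over $j$ gives \eqref{eq:halve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: compare}]
We may assume $U$ connected. Let $\cP$ be the finite-dimensional space of
restrictions to $\cM$ of real polynomials of degree at most $2k$ on $\mr$. Take
$c$ and $B$ from Proposition~\ref{prop: tame}, applied to $\{p\circ F:p\in\cP\}$
at the given point of $U$. Since $\cM$ is connected and analytic, an element of
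$\cP$ which vanishes on $F(B)$ is zero. Thus $p\mapsto\sup_B|p\circ F|$ is a
norm on $\cP$, and there is $K\ge1$ with
\begin{equation}\label{eq:norm}
|p(Y_0)|\le K^2\sup\nolimits_B|p\circ F|\qquad\text{for all }p\in\cP .
\end{equation}
None of $c$, $B$, $K$ depends on $g$ or $\Lambda$.

Write $\Lambda=g'\Z^k$ and $h(\x)=gu_{F(\x)}g'$. For each $V\in\cW$ the function
$Y\mapsto\ell_V(gu_Yg')^2$ belongs to $\cP$, so condition (i) of
Theorem~\ref{thm: nondiv} holds. Put
$\rho=\delta(gu_{Y_0}\Lambda)/(K\sqrt k)$. Condition (ii) is trivial for
$V=\{0\}$, and for other $V$ it follows from \eqref{eq:norm} and
Lemma~\ref{lem: covol}(a):
$$
\sup\nolimits_B\ell_V\circ h\ge K^{-1}\ell_V(gu_{Y_0}g')\ge\rho^{\dim V}.
$$
Hence the left side of \eqref{eq:compare} is at most $2^{-N}\lambda(B)$ whenever
$\vre\le c^N\vre_0$, where $\vre_0=c^{2k}/(K\sqrt k)$. This gives
\eqref{eq:compare} with $\alpha$ defined by $c^\alpha=1/2$ and with
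$C=2\vre_0^{-\alpha}$.
\end{proof}

With $\cM$, $Y_0$ and $\Lambda$ fixed, write
$$
D(g,Y)=\frac{\delta(gu_Y\Lambda)}{\delta(gu_{Y_0}\Lambda)}\,.
$$

\begin{cor}\label{cor: ae}
\begin{itemize}
\item[(a)] For almost every $Y\in\cM$,
$$
\limsup_{\vt\to\infty,\ \vt\in\R^k}\frac{-\log D(g_\vt,Y)}{\|\vt\|}\le0 .
$$
\item[(b)] For every sequence $(g_i)$ in $\GL_k(\R)$, the set of $Y\in\cM$ with
$D(g_i,Y)\to0$ is null.
\end{itemize}
\end{cor}

\begin{proof}
There is nothing to prove if $\cM=\{Y_0\}$. Otherwise $\cM$ is covered by
countably many sets $F(B)$ as in Theorem~\ref{thm: compare}, and we may work in
one of them.

(a) The series $\sum_{\vt\in\Z^k}e^{-\alpha\sqrt{\|\vt\|}}$ converges. By
\eqref{eq:compare} and the Borel--Cantelli lemma, almost every $\x\in B$
satisfies $D(g_\vt,F(\x))\ge e^{-\sqrt{\|\vt\|}}$ for all but finitely many
$\vt\in\Z^k$. This suffices, because rounding $\vt\in\R^k$ to a nearest integer
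vector changes $D(g_\vt,Y)$ by a factor of at most $e$.

(b) Fix $\vre>0$. If $D(g_i,F(\x))\to0$, then $\x$ belongs to all but finitely
many of the sets $\{\z\in B:D(g_i,F(\z))<\vre\}$. By \eqref{eq:compare} and
Fatou's lemma, such $\x$ form a set of measure at most
$C\vre^\alpha\lambda(B)$. Let $\vre\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ge}]
Since
$$
-\log\delta(g_\vt u_Y\Lambda)=-\log\delta(g_\vt u_{Y_0}\Lambda)-\log D(g_\vt,Y),
$$
Corollary~\ref{cor: ae}(a) gives
$\gamma_\cT(u_Y\Lambda)\le\gamma_\cT(u_{Y_0}\Lambda)$ for almost every $Y$. This
proves (a).

In (b), the hypothesis provides a sequence $\vt_i\to\infty$ in $\cT$ along which
$\delta(g_{\vt_i}u_{Y_0}\Lambda)/\psi(\vt_i)$ is bounded away from zero. If
$g_\cT u_Y\Lambda$ diverges faster than $\psi$, then $D(g_{\vt_i},Y)\to0$. By
Corollary~\ref{cor: ae}(b) this happens only on a null set.
\end{proof}

\section{Diophantine consequences}\label{appl}

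\subsection{Proof of Theorem \ref{thm: vwa}}\label{pf vwa}
We use the correspondence of Dani \cite{D} and of Kleinbock and Margulis
\cite[\S8]{KM2}, and verify the cases we need. Let $\delta$, $\dist$ and the
lengths of vectors be given by the supremum norm. Note that $u_Y\Z^k$ consists
of the vectors $(Y\vq+\vp,\vq)$ with $\vp\in\Z^m$ and $\vq\in\Z^n$.

(a) Let $\cR\subset\cA$ be the ray of points
$\vt=(\frac tm,\dots,\frac tm,\frac tn,\dots,\frac tn)$, $t>0$, and scale the
norm in Definition~\ref{dfn dyn} so that $\|\vt\|=t$ on $\cR$. The function
$$
b(w)=\frac{mw-n}{mn(w+1)}
$$
is an increasing bijection from $[\frac nm,\infty)$ to $[0,\frac1n)$, and
$\frac1m+b(w)=w\big(\frac1n-b(w)\big)$. So, with $N=e^{(1/n-b(w))t}>1$, the
inequality $\delta(g_\vt u_Y\Z^k)<e^{-b(w)t}$ says exactly that
\begin{equation}\label{eq:system}
\dist(Y\vq,\Z^m)<N^{-w},\qquad\|\vq\|<N
\end{equation}
for some $\vq\in\Z^n\nz$.

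Solvability of \eqref{eq:system} for an unbounded set of $N$ is equivalent to
\eqref{eq:de}. Indeed, given \eqref{eq:de}, take $N$ slightly larger than
$\|\vq\|$. Conversely, either infinitely many different $\vq$ occur in
\eqref{eq:system}, or one of them has $Y\vq\in\Z^m$ and we can take its
multiples. It follows that for $v\ge n/m$,
$$
\omega(Y)>v\quad\Longleftrightarrow\quad\gamma_\cR(u_Y\Z^k)>b(v).
$$
Now apply Theorem~\ref{thm: ge}(a) with $\beta=b(v)$.

(b) Put $\theta(N)=\varphi(N)/N^{n/m}$, which is positive and bounded for
$N\ge1$, and let $a_N=\diag\big(\theta(N)^{-1}I_m,\,N^{-1}I_n\big)$. When $c$ is
so small that $c\,\theta\le1$, the system \eqref{eq:singular} has a solution
$\vq\ne0$ if and only if $\delta(a_Nu_Y\Z^k)<c$. Thus $Y$ is $\varphi$-singular
if and only if $\delta(a_Nu_Y\Z^k)\to0$ as $N\to\infty$. Choose $N_i\to\infty$
with $\delta(a_{N_i}u_{Y_0}\Z^k)$ bounded away from zero, and apply
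Corollary~\ref{cor: ae}(b) with $\Lambda=\Z^k$ and $g_i=a_{N_i}$. \qed

\subsection{An example}
A few more lines give Sprind\v zuk's theorem \cite{Sp}, conjectured by Mahler:
the row $Y(x)=(x\ \,x^2\ \dots\ x^n)$ has $\omega(Y(x))\le n$ for almost every
$x\in\R$. By Theorem~\ref{thm: vwa}(a) one value of $x$ suffices, and
Liouville's classical argument provides $x_0=2^{1/(n+1)}$. For integers $p$ and
$\vq\ne0$, the number $\xi=p+Y(x_0)\vq$ is a nonzero algebraic integer in a
field of degree $n+1$. If $|\xi|<1$, its images under the other $n$ embeddings
are $O(\|\vq\|)$. Its norm is a nonzero integer, so $|\xi|\,\|\vq\|^n$ is
bounded away from zero.

\section{Extensions and remaining questions}\label{general}

The assumption $Y_0\in\cM$ was used only to make $p\mapsto p(Y_0)$ a
well-defined linear functional on $\cP$ in \eqref{eq:norm}. So
Theorems~\ref{thm: vwa}, \ref{thm: ge} and~\ref{thm: compare} hold, with the
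same proofs, for every $Y_0$ in the Zariski closure of $\cM$. For exponents,
inheritance statements of this type are known \cite{ABRS,DFSU,BS}.

\smallskip

The value of $\alpha$ in \eqref{eq:compare} is irrelevant to the dichotomy, and
we have not tried to optimize it. Suppose, however, that the functions
$f=\ell_V\circ h$ are $(C,\alpha)$-good on cubes, meaning that
$\lambda(\{\x\in Q:f(\x)<\vre\sup_Qf\})\le C\vre^\alpha\lambda(Q)$ for all cubes
$Q\subset B$ and all $\vre>0$. Then \eqref{eq:tame} holds with
$\kappa=2^{d+1}Cc^\alpha$ in place of $1/(2k)$. For small $c$ the proof of
Theorem~\ref{thm: nondiv} gives \eqref{eq:halve} with the factor $k\kappa$ in
place of $1/2$, and hence decay with exponent $\log(k\kappa)/\log c$. In this
way one obtains every exponent smaller than $\alpha$, whereas \cite{KM1,K1}
obtain $\alpha$ itself. We do not know whether a single selection of cubes can
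reach that endpoint.

\smallskip

Finally, \cite[\S4]{K2} asks whether the dichotomy persists for finer
properties, such as $\vre$-improvability of Dirichlet's theorem for a fixed
$\vre$. Estimate \eqref{eq:compare} compares $Y$ with $Y_0$ only up to a
multiplicative loss, and it does not answer those questions.

\begin{thebibliography}{DFSU}

\bibitem[ABRS]{ABRS} M.\ Aka, E.\ Breuillard, L.\ Rosenzweig and N.\ de Saxc\'e,
\emph{Diophantine approximation on matrices and Lie groups},
Geom.\ Funct.\ Anal.\ \textbf{28} (2018), 1--57.

\bibitem[BS]{BS} E.\ Breuillard and N.\ de Saxc\'e,
\emph{A subspace theorem for manifolds}, arXiv:2101.04055.

\bibitem[D]{D} S.G.\ Dani,
\emph{Divergent trajectories of flows on homogeneous spaces and Diophantine
approximation}, J.\ Reine Angew.\ Math.\ \textbf{359} (1985), 55--89.

\bibitem[DFSU]{DFSU} T.\ Das, L.\ Fishman, D.\ Simmons and M.\ Urba\'nski,
\emph{Extremality and dynamically defined measures, part I: Diophantine
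properties of quasi-decaying measures},
Selecta Math.\ \textbf{24} (2018), 2165--2206.

\bibitem[EMM]{EMM} A.\ Eskin, G.A.\ Margulis and S.\ Mozes,
\emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim
conjecture}, Ann.\ of Math.\ \textbf{147} (1998), 93--141.

\bibitem[JN]{JN} F.\ John and L.\ Nirenberg,
\emph{On functions of bounded mean oscillation},
Comm.\ Pure Appl.\ Math.\ \textbf{14} (1961), 415--426.

\bibitem[K1]{K1} D.\ Kleinbock,
\emph{An extension of quantitative nondivergence and applications to Diophantine
exponents}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{360} (2008), 6497--6523.

\bibitem[K2]{K2} D.\ Kleinbock,
\emph{An `almost all versus no' dichotomy in homogeneous dynamics and
Diophantine approximation}, Geom.\ Dedicata \textbf{149} (2010), 205--218;
arXiv:0904.1614 (the version quoted here).

\bibitem[KM1]{KM1} D.\ Kleinbock and G.A.\ Margulis,
\emph{Flows on homogeneous spaces and Diophantine approximation on manifolds},
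Ann.\ of Math.\ \textbf{148} (1998), 339--360.

\bibitem[KM2]{KM2} D.\ Kleinbock and G.A.\ Margulis,
\emph{Logarithm laws for flows on homogeneous spaces},
Invent.\ Math.\ \textbf{138} (1999), 451--494.

\bibitem[M]{M} G.A.\ Margulis,
\emph{On the action of unipotent groups in a lattice space},
Math.\ USSR-Sb.\ \textbf{15} (1971), 549--554.

\bibitem[S]{S} N.\ de Saxc\'e,
\emph{Non-divergence in the space of lattices},
Groups Geom.\ Dyn.\ \textbf{17} (2023), 993--1003.

\bibitem[Sp]{Sp} V.G.\ Sprind\v zuk,
\emph{Mahler's problem in metric number theory},
Transl.\ Math.\ Monographs, vol.~25, Amer.\ Math.\ Soc., Providence, RI, 1969.

\end{thebibliography}

\end{document}
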